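\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Bob}{Bob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Bicolored subgraphs and the graph coloring game: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw bounded the \emph{game chromatic number} of a properly colored graph in terms of a marking game on its bicolored subgraphs. We give a short proof of his theorem, with the same hypothesis and the same bound. The proof reads marking positions directly from the current partial coloring and maintains one invariant. It applies equally to the layers of a Cartesian product, and shows that if $G_1$ and $G_2$ have \emph{game coloring number} at most $t$, then $G_1 \square G_2$ has game chromatic number at most $2t^3+t^2$. This improves Bradshaw's bound of $t^5-t^3+t^2$.
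\end{abstract}

\maketitle

\section{Introduction}

In the \emph{graph coloring game}, Alice and Bob are given a finite graph $G$ and a set of colors. Starting with Alice, they alternately choose an uncolored vertex and give it a \emph{legal} color, meaning one that none of its neighbors has. Bob wins if some uncolored vertex is ever left without a legal color, and Alice wins otherwise. The least number of colors with which Alice can force a win is the \emph{game chromatic number} $\chi_g(G)$, a parameter introduced by Bodlaender \cite{Bodlaender}.

Many bounds on $\chi_g(G)$ come from the \emph{graph marking game}, in which the players, again starting with Alice, mark vertices instead of coloring them. The \emph{game coloring number} $\col_g(G)$ is the least $t$ for which Alice can ensure that no unmarked vertex ever has $t$ marked neighbors, and greedy coloring gives $\chi(G)\leq\chi_g(G)\leq\col_g(G)$. The bounds $\chi_g(G)\le 4$ for forests \cite{Faigle} and $\chi_g(G)\le 17$ for planar graphs \cite{ZhuRefined} arise in this way. Dinski and Zhu \cite{DinskiZhu} took another route. They showed that $\chi_g(G)\leq k(k+1)$ whenever $G$ has a proper $k$-coloring whose bicolored subgraphs are forests. Bradshaw \cite{Bradshaw} extended their result from forests to all bicolored subgraphs on which Alice can play a certain marking game well. He deduced that Cartesian products of two graphs of bounded game coloring number have bounded game chromatic number, which settled a question of Zhu \cite{ZhuCartesian}.

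We give a simpler proof of Bradshaw's theorem. The only earlier proof known to us is his own, and we keep two of its ideas, both of which go back to Dinski and Zhu: each color class has its own palette, and Alice answers Bob in the bicolored subgraph determined by the vertex and the palette that he uses. The simplification lies in how the strategy is set up and verified. In \cite{Bradshaw}, Alice runs $\binom k2$ auxiliary games alongside the real one, and their marked vertices need not agree with the colored vertices. Her moves are shown to be legal by a count with one exceptional color class, after which Bob's moves are considered. Here Alice keeps no record of auxiliary games. The partial coloring itself is a marking position on every bicolored subgraph, and she keeps these positions \emph{safe}. Safety leaves two legal colors at every uncolored vertex, which covers both players' turns with no exceptional class. All that we need about the marking game is Lemma \ref{lemSafe}, a form of the familiar principle from positional games that extra moves do no harm.

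Section \ref{secMarking} contains the proof, followed by a more general statement that it establishes. In Section \ref{secProducts} we use that statement to lower the bound for Cartesian products from degree five to degree three. Section \ref{secCon} closes with a question.

\section{Bounding $\chi_g$ with safe positions on bicolored subgraphs}
\label{secMarking}

We first recall two definitions from \cite{Bradshaw}. The \emph{Bob marking game} on a graph $H$ is the marking game in which Bob starts, Bob's marks are blue, and Alice's marks are red. We write $\Bob(H)\leq t$ if Alice has a strategy under which no unmarked vertex ever has $t$ blue neighbors. Such a strategy is \emph{reactive} if, whenever an unmarked vertex has $t-1$ blue neighbors after a move of Bob, Alice marks that vertex at once. For reactive strategies we take $t\geq2$, which is automatic as soon as the graph has an edge.

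Fix a strategy for Alice that witnesses $\Bob(H)\le t$. A \emph{round} consists of a move of Bob and, if an unmarked vertex remains, the reply given by this strategy. A \emph{position} is any marking of some vertices of $H$ in red and blue. We call a position \emph{safe} if it can be obtained from the empty position by playing zero or more rounds and then marking any set of unmarked vertices red. Thus the empty position is safe, and adding red marks preserves safety.

\begin{lemma}
\label{lemSafe}
Every safe position has the following properties.
\begin{enumerate}
\item[(a)] If an unmarked vertex is marked blue, then at most one new red mark is needed to restore safety.
\item[(b)] If the strategy is reactive, then each unmarked vertex has at most $t-2$ blue neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the position consist of a position $Q$ reached by playing rounds, together with extra red marks. For (a), the new blue mark is also a legal move in $Q$, where it begins another round. Add the red mark of that round, if there is one and it is not already present. Statement (b) holds in $Q$ by the definition of a reactive strategy, and red marks cannot make it false.
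\end{proof}

As in \cite{Bradshaw}, we call the colors used in the coloring game \emph{shades}, to tell them apart from those of a fixed coloring of $G$.

\begin{theorem}[{Bradshaw \cite[Theorem 2.1]{Bradshaw}}]
\label{thmMain}
Let $\phi$ be a proper $k$-coloring of a graph $G$. Suppose that on each subgraph $H$ that is bicolored by $\phi$, Alice has a reactive strategy for the bound $\Bob(H)\leq t$. Then
$$\chi_g(G)\leq k((k-1)(t-2)+2).$$
\end{theorem}

\begin{proof}
Let $\mathcal H$ consist of the subgraphs induced by two color classes, so that each vertex lies in $r=k-1$ of them, and fix a reactive strategy on each. Give the $k$ classes disjoint palettes of $r(t-2)+2$ shades, and let $P(v)$ be the palette of the class of $v$. A partial coloring of $G$ by shades defines a position on every $H\in\mathcal H$:
\begin{quote}
A colored vertex is blue in $H$ if its shade lies in the palette of one of its neighbors in $H$, and is red in $H$ otherwise. Uncolored vertices are unmarked.
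\end{quote}
A vertex $u$ is blue in at most one $H$, since at most one $H$ contains an edge from $u$ to the class that owns its shade. If its shade lies in $P(u)$, then $u$ is blue nowhere, since $\phi$ is proper.

Let $v$ be uncolored. A neighbor $u$ of $v$ with a shade from $P(v)$ is blue in the graph $H$ containing $uv$. When all positions are safe, Lemma \ref{lemSafe}(b) allows at most $r(t-2)$ such neighbors, and so
\begin{equation}
\label{eqTwo}
\text{at least two shades of $P(v)$ are legal at $v$, and one is still legal after the next move.}\tag{$*$}
\end{equation}

It therefore suffices for Alice to leave all positions safe after each of her turns. She always colors a vertex from its own palette, as \eqref{eqTwo} permits, and so she adds only red marks. In particular, any such opening move will do. A move of Bob adds at most one blue mark, so it makes at most one position unsafe. If it does so, Alice restores safety by coloring the vertex given by Lemma \ref{lemSafe}(a). Otherwise she colors any vertex.
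\end{proof}

The proof uses little about $\mathcal H$. Let us say that a family of subgraphs with union $G$ is \emph{compatible} with $\phi$ if, for each vertex $u$ and each color class, at most one member of the family contains an edge from $u$ to that class.

\begin{corollary}
\label{corFamily}
Let $\phi$ be a proper $k$-coloring of $G$, and let $\mathcal H$ be compatible with $\phi$. Suppose that each vertex lies in at most $r$ members of $\mathcal H$, and that $\Bob(H)\leq t$ for all $H\in\mathcal H$. Then
$$\chi_g(G)\leq k(r(t-1)+1).$$
If these bounds on $\Bob(H)$ are witnessed by reactive strategies, then $\chi_g(G)\leq k(r(t-2)+2)$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{thmMain} gives the second bound as it stands. For the first, use palettes of size $r(t-1)+1$. A safe position, with or without one further mark, arises by adding red marks to a position reached under Alice's strategy. Each of its unmarked vertices thus has at most $t-1$ blue neighbors. The same count now shows that each uncolored vertex $v$ has a legal shade in $P(v)$ when all positions are safe, and also one move later. This replaces \eqref{eqTwo}, and the rest of the proof does not use reactivity.
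\end{proof}

For the subgraphs induced by two color classes, the first bound is $k((k-1)(t-1)+1)$, which is the nonreactive version of Bradshaw's theorem \cite[Corollary 2.2]{Bradshaw}. The bound of Dinski and Zhu also follows, by a standard strategy on forests.

\begin{corollary}[Dinski and Zhu \cite{DinskiZhu}]
If $G$ has a proper $k$-coloring whose bicolored subgraphs are forests, then $\chi_g(G)\leq k(k+1)$.
\end{corollary}

\begin{proof}
Root each tree of a forest. Let Alice mark the parent of Bob's vertex when she can, and any vertex otherwise. After each round, an unmarked vertex has no blue child, and hence at most one blue neighbor. This strategy is therefore reactive for $t=3$, and Theorem \ref{thmMain} applies.
\end{proof}

\section{The Cartesian product of graphs}
\label{secProducts}

The \emph{Cartesian product} $G_1\square\cdots\square G_r$ has vertex set $V(G_1)\times\cdots\times V(G_r)$. Two vertices are adjacent when they differ in exactly one coordinate $i$ and their $i$th coordinates are adjacent in $G_i$. Fixing all coordinates but the $i$th gives a copy of $G_i$, called a \emph{layer}.

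Zhu \cite{ZhuCartesian} combined marking strategies on subgraphs of a product to obtain a bound that involves the acyclic chromatic number of one factor. Bradshaw \cite{Bradshaw} removed that parameter by coloring the product coordinatewise and embedding each component of a bicolored subgraph in a factor. We use his coloring, but apply Corollary \ref{corFamily} to the layers themselves. We then need no facts about marking games on subgraphs or disjoint unions, and the factor $k-1$ drops to the number of factors.

\begin{theorem}
\label{thmCartesian}
Let $G_1,\dots,G_r$ be graphs with $\Bob(G_i)\leq t$ for all $i$, and let $k=\chi(G_1)\cdots\chi(G_r)$. Then
$$\chi_g(G_1\square\cdots\square G_r)\leq k(r(t-1)+1).$$
\end{theorem}

\begin{proof}
Take a proper $\chi(G_i)$-coloring $\phi_i$ of each $G_i$, and put $\phi(u_1,\dots,u_r)=(\phi_1(u_1),\dots,\phi_r(u_r))$. Along an edge in direction $i$, the value of $\phi$ changes in coordinate $i$ and in no other. Hence $\phi$ is proper, and all edges from a given vertex to a given color class have the same direction. The layers are thus compatible with $\phi$. Each vertex lies in $r$ layers, so Corollary \ref{corFamily} gives the bound.
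\end{proof}

\begin{corollary}
\label{corCubic}
If $\col_g(G_1)\leq t$ and $\col_g(G_2)\leq t$, then
$$\chi_g(G_1\square G_2)\leq\chi(G_1)\chi(G_2)(2t+1)\leq 2t^3+t^2.$$
\end{corollary}

\begin{proof}
Since $\chi(G_i)\leq t$, it is enough by Theorem \ref{thmCartesian} to check that $\Bob(G_i)\leq t+1$. This inequality is known \cite{Bradshaw}, and we include the argument. Alice disregards Bob's first mark and follows her strategy for the ordinary marking game. If that strategy selects a vertex that is in fact already marked, she records the selection as her move, marks any unmarked vertex instead, and disregards this last mark. An unmarked vertex has at most $t-1$ neighbors in the recorded game, and every blue vertex except the first is recorded. It therefore has at most $t$ blue neighbors.
\end{proof}

Under the same hypothesis, \cite[Corollary 3.2]{Bradshaw} gives $t^5-t^3+t^2$. For factors of small acyclic chromatic number, Zhu's method can still do better. For two planar graphs, Corollary \ref{corCubic} gives $16\cdot35=560$, whereas Zhu \cite{ZhuCartesian} obtains $105$.

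\section{Conclusion}
\label{secCon}

The palettes behind Corollary \ref{corCubic} have size linear in $t$, and the bound is cubic because there may be $t^2$ of them. The product $G_1\square G_2$ has a proper coloring with at most $t$ colors, but the layers need not be compatible with such a coloring, so one move of Bob may make two positions unsafe. We do not know whether this difficulty can be overcome.

\begin{question}
Is $\chi_g(G_1\square G_2)=O(t^2)$ for all graphs $G_1$ and $G_2$ of game coloring number at most $t$?
\end{question}

\end{document}
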